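\documentclass[12pt]{amsart}
\usepackage{fullpage}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{Corollary}[thm]{Corollary}
\newtheorem{Lemma}[thm]{Lemma}
\newtheorem{Proposition}[thm]{Proposition}
\newtheorem{KeyLemma}[thm]{Key Lemma}
\newtheorem{UHypothesis}[thm]{Universal Hypothesis}
\newtheorem*{TheoremIntro}{Theorem}
\newtheorem*{mainIntro}{Theorem \ref{Main}}
\newtheorem*{singleIntro}{Theorem \ref{Single}}
\newtheorem*{rangeIntro}{Proposition \ref{Range}}
\theoremstyle{definition}
\newtheorem{Definition}[thm]{Definition}
\newtheorem{Remark}[thm]{Remark}
\newtheorem*{ExampleIntro}{Example}
\numberwithin{equation}{section}

\newcommand{\up}[1]{\left\lceil #1 \right\rceil}
\newcommand{\down}[1]{\left\lfloor #1 \right\rfloor}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fc}{\mathfrak{c}}
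\newcommand{\m}{\mathfrak{m}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\fpt}{fpt}
\DeclareMathOperator{\lct}{lct}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Supp}{Supp}

\begin{document}

\title{$F$-purity of ideals at the threshold}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Hern\'andez proved that a hypersurface in an $F$-pure ring is $F$-pure at its $F$-pure threshold, and determined when it is sharply $F$-pure there. We extend this theorem to all finitely generated ideals $\fa$ of all $F$-pure rings: the threshold $c$ is always attained by an $F$-pure real combination of generic elements of $\fa$. If the ring is $F$-finite, normal and $\QQ$-Gorenstein, or more generally has finitely generated anticanonical algebra, we find a single element of some power $\fa^m$ whose threshold is exactly $c/m$. We also characterize sharp $F$-purity at the threshold. Finally, we determine exactly the rational numbers $c$ for which Hern\'andez's statement holds unchanged for all ideals with $r$ generators and threshold $c$.
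\end{abstract}

\maketitle

\section*{Introduction}

A ring $R$ of characteristic $p>0$ is called \emph{$F$-pure} in this article if its Frobenius map splits. By asking for splittings that send powers of an ideal $\fa$ onto $R$, one obtains the notions of $F$-purity \cite{HW02,TW04} and sharp $F$-purity \cite{Sch08} for a pair $(R,\fa^\lambda)$. Both hold when $\lambda$ is below the \emph{$F$-pure threshold} $\fpt(\fa)$, and both fail above it. For principal ideals, the behavior at the threshold is described by the following theorem, which builds on work of Hara \cite{Har06} and Schwede \cite{Sch08} for regular rings.

\begin{TheoremIntro}[\cite{Her12}]
Let $f$ be a non-zero non-unit of an $F$-pure ring $R$, with threshold $c$. Then $(R,f^c)$ is $F$-pure. It is sharply $F$-pure exactly when $(p^e-1)c\in\NN$ for some $e\geq1$.
\end{TheoremIntro}

On a smooth complex variety, arbitrary ideals are no harder than principal ones. Every ideal is log canonical at its log canonical threshold, and a product of $m\gg0$ general elements of $\fa$ has threshold $\lct(\fa)/m$; see \cite[Section 9.2]{Laz04}. In characteristic $p$, the most direct extensions to ideals are false.

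\begin{ExampleIntro}
The ideal $\fa=(x^2,y^2)$ of $\mathbb{F}_2[[x,y]]$ has threshold $1$, but $(R,\fa^1)$ is neither $F$-pure nor sharply $F$-pure, since $\fa^{q-1}\subseteq(x^q,y^q)$ for all $q=2^e\geq2$. The ideal $\fb=(x^2,y^3)$ has threshold $5/6$, but for $p\equiv5 \bmod 6$ each of its elements has a smaller threshold \cite[Introduction]{HTW20}. However, $x^2y^2\in\fa^2$ has threshold $\fpt(\fa)/2$, and $x^6y^6\in\fb^5$ has threshold $\fpt(\fb)/5$.
\end{ExampleIntro}

We show that the last observation is the form in which purity at the threshold extends to ideals. For $\fa=(f_1,\dots,f_r)$, let $G_i=z_{i1}f_1+\dots+z_{ir}f_r$, where the $z_{ij}$ are indeterminates. In the following theorem, $R$ need not be Noetherian.

\begin{mainIntro}
Let $R$ be an $F$-pure ring, and let $\fa=(f_1,\dots,f_r)$ be a proper ideal with $c=\fpt(\fa)>0$.
\begin{enumerate}
\item There are $t_1,\dots,t_r\in[0,1]$ with sum $c$, depending only on $p$, $r$ and $c$, such that $(R[z],G_1^{t_1}\cdots G_r^{t_r})$ is $F$-pure. If $R$ is local, there are also $s_1,\dots,s_r\in[0,1]$ with sum $c$ such that $(R,f_1^{s_1}\cdots f_r^{s_r})$ is $F$-pure.
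\item Let $p^kc>r-1$. If $c/n$ is the threshold of some element of some $F$-pure ring of characteristic $p$, then $\fpt(G_1\cdots G_m)=c/m$ for $m=np^k$. In particular, if $c=a/b$ is rational, this equality holds for all positive multiples $m$ of $ap^k$.
\item The pair $(R,\fa^c)$ is sharply $F$-pure if and only if there are $m,e\geq1$ with $\fpt(G_1\cdots G_m)=c/m$ and $(p^e-1)c/m\in\NN$.
\item If $c>r-1$, then $(R,\fa^c)$ is $F$-pure, and it is sharply $F$-pure if and only if $(p^e-1)c\in\NN$ for some $e\geq1$.
\end{enumerate}
\end{mainIntro}

The case $r=1$ is Hern\'andez's theorem. The hypothesis on $c$ in (2) cannot be weakened, as the conclusion implies it with $m$ in place of $n$. Our second theorem, which is harder, removes the indeterminates. Its first case includes all $F$-finite normal $\QQ$-Gorenstein domains, of any index. These need not be local, and may have finite residue fields.

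\begin{singleIntro}
Let $R$, $\fa$ and $c$ be as above. Assume that either
\begin{enumerate}
\item[(a)] $R$ is an $F$-finite normal domain and $\bigoplus_{n\geq0}R(-nK_R)$ is finitely generated, or
\item[(b)] $R$ is local with uncountable residue field, and $c\in\QQ$.
\end{enumerate}
Then there are $m\geq1$ and $g\in\fa^m$ such that $\fpt(g)=c/m$ and $(R,g^{c/m})$ is $F$-pure. The pair $(R,\fa^c)$ is sharply $F$-pure if and only if they can be chosen with $(p^e-1)\fpt(g)\in\NN$ for some $e\geq1$. If $R$ is local and satisfies \textup{(a)}, then $g$ can be taken to be a monomial of degree $m$ in $f_1,\dots,f_r$.
\end{singleIntro}

We do not decide whether such a $g$ exists in every Noetherian $F$-pure ring when $c\in\QQ$. We do determine exactly when the original statement needs no modification.

\begin{rangeIntro}
Let $r\geq1$, and let $c>0$ be rational. The conclusions of Theorem \ref{Main}(4) hold for every ideal with $r$ generators and threshold $c$, in every $F$-pure ring of characteristic $p$, if and only if
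\[ \up{p^ec}-r\geq\down{(p^e-1)c}\quad\text{for all } e\gg0. \]
If $p$ does not divide the denominator of $c$, this condition is equivalent to $c>r-1$. Whenever it fails, there is a counterexample in a localized polynomial ring over $\mathbb{F}_p$.
\end{rangeIntro}

The closest earlier work on generic elements is that of Hern\'andez, Teixeira and Witt \cite{HTW20}. For regular rings, they identify the threshold of a very general element of $\fa$ with its \emph{least critical exponent}, which is often smaller than $\fpt(\fa)$. In their language, Theorem \ref{Main}(2) says that the two invariants agree for all sufficiently divisible powers of $\fa$. In another direction, Schwede \cite{Sch11} expressed test ideals as sums of test ideals of boundaries, and Ajit \cite{Aji26} recently showed that one boundary, or one map in a Cartier algebra, suffices. A test ideal is trivial only below the threshold, so these results do not produce an $F$-pure boundary at the threshold.

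All of our positive results rest on Key Lemma \ref{Key}, which produces splittings with prescribed base $p$ digit sums. For Theorem \ref{Single}, we combine it with a version of Levitzki's theorem on nil semigroups, the finiteness theorems of Blickle and B\"ockle \cite{BB11,Bli13}, and a splitting theorem of De Stefani, Polstra and Yao \cite{DPY18}.

\section{Preliminaries}

All rings are commutative of characteristic $p>0$, and $F$-finite rings are assumed to be Noetherian. An additive map $\theta$ of $R$-modules is \emph{$p^{-e}$-linear} if $\theta(x^{p^e}v)=x\theta(v)$ for all $x\in R$. Thus $R$ is $F$-pure if some $p^{-1}$-linear map $R\to R$ sends $1$ to $1$. For a vector $u$ with non-negative entries, $|u|$ is the sum of the entries. Inequalities and roundings of vectors are taken entrywise.

\begin{UHypothesis}
Throughout, $R$ is an $F$-pure ring and $\fa=(f_1,\dots,f_r)$ is a proper ideal. We write $f^u=f_1^{u_1}\cdots f_r^{u_r}$.
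\end{UHypothesis}

\subsection{Pairs and thresholds for ideals}

\begin{Definition}\label{SplitDef}
An ideal $\fb$ \emph{splits at level $e$} if $\sum_\theta\theta(\fb)=R$, where $\theta$ runs over the $p^{-e}$-linear maps $R\to R$. An element splits at level $e$ if the ideal that it generates does.
\end{Definition}

If $\fb=(b_1,\dots,b_n)$, this says that $\sum\theta_j(b_j)=1$ for suitable $\theta_j$. For an element $b$, it says that $R\cdot b^{1/p^e}\subseteq R^{1/p^e}$ splits, as in \cite{Her12}. An ideal containing one that splits also splits. Allowing sums of maps follows \cite{Sch10}, whereas \cite{TW04} asks that one element of $\fb$ split. The two conventions agree if $R$ is local, since then some $\theta_j(b_j)$ is a unit. They also agree if $R$ is $F$-finite, by Lemma \ref{OneElement}.

\begin{Lemma}\label{Basic}
Let $\fb$ and $\fc$ be ideals.
\begin{enumerate}
\item If $\fb$ splits at level $e$ and $\fc$ splits at level $d$, then $\fb^{[p^d]}\fc$ splits at level $e+d$.
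\item If $\fb^{[p^d]}$ splits at level $e+d$, then $\fb$ splits at level $e$.
\end{enumerate}
\end{Lemma}

\begin{proof}
If $\sum\theta_i(b_i)=1=\sum\psi_j(c_j)$, then $\sum_{i,j}\theta_i\psi_j(b_i^{p^d}c_j)=1$. This proves (1). For (2), note that $x\mapsto\theta(x^{p^d})$ is $p^{-e}$-linear whenever $\theta$ is $p^{-(e+d)}$-linear.
\end{proof}

Let $\nu_\fa(e)$ be the largest $n$ such that $\fa^n$ splits at level $e$. Since $\fa^{[p^e]}$ does not split at level $e$, we have $\nu_\fa(e)\leq r(p^e-1)$. Lemma \ref{Basic} gives $\nu_\fa(e+d)\geq p^d\nu_\fa(e)+\nu_\fa(d)$. Hence $\nu_\fa(e)/p^e$ increases to a limit $c=\fpt(\fa)\leq r$. Iterating gives $\nu_\fa(ne)\geq\nu_\fa(e)(p^{ne}-1)/(p^e-1)$, and letting $n\to\infty$ yields
\begin{equation}\label{upper}
\nu_\fa(e)\leq(p^e-1)\fpt(\fa).
\end{equation}

\begin{Definition}
The pair $(R,\fa^\lambda)$ is
\begin{enumerate}
\item \emph{$F$-pure} if $\nu_\fa(e)\geq\down{(p^e-1)\lambda}$ for all $e\gg0$, and
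\item \emph{sharply $F$-pure} if $\nu_\fa(e)\geq\up{(p^e-1)\lambda}$ for some $e\geq1$.
\end{enumerate}
For $g_i\in R$ and real $t_i\geq0$, the pair $(R,g_1^{t_1}\cdots g_n^{t_n})$ is \emph{$F$-pure} if $\prod_i g_i^{\down{(p^e-1)t_i}}$ splits at level $e$ for every $e\geq1$.
\end{Definition}

For both (1) and (2), the supremum of the allowed $\lambda$ is $\fpt(\fa)$. For a single element, the two definitions of $F$-purity agree by Corollary \ref{Bounds}. The pair $(R,\fa^0)$ is sharply $F$-pure, so we assume from now on that $c>0$.

\subsection{Generic elements}

We write $R[z]$ for the polynomial ring in the finitely many $z_{ij}$ under discussion, and set $G_i=\sum_jz_{ij}f_j$. The \emph{content} of $H\in R[z]$ is the ideal of $R$ generated by its coefficients. The next lemma adapts the relation between generic elements and Frobenius powers in \cite{HTW20}.

\begin{Lemma}\label{Content}
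Let $e\geq1$.
\begin{enumerate}
\item If $H\in R[z]$ splits at level $e$, then so does its content. The converse holds if $H$ has degree less than $p^e$ in each variable. In particular, $R[z]$ is $F$-pure.
\item Let $u_i=\sum_{j=1}^eu_{ij}p^{e-j}$ with $0\leq u_{ij}<p$, and let $a_j=\sum_iu_{ij}$. Then the content of $\prod_iG_i^{u_i}$ is $\prod_{j=1}^e(\fa^{a_j})^{[p^{e-j}]}$.
\end{enumerate}
\end{Lemma}

\begin{proof}
(1) Write $H=\sum h_uz^u$. If $\Theta(H)=1$, then the maps $\theta_u(x)=\Theta(xz^u)|_{z=0}$ satisfy $\sum\theta_u(h_u)=1$. Conversely, given such maps, indexed by the vectors $u$ with entries less than $p^e$, set $\Theta(xz^{u+p^ev})=\theta_u(x)z^v$.

(2) For $a<p$, the coefficients of $G_i^a$ are unit multiples of the monomials $f^v$ with $|v|=a$. Expand $\prod_{i,j}(G_i^{u_{ij}})^{p^{e-j}}$. By uniqueness of base $p$ expansions, different choices of terms from the factors give different monomials in $z$. So the content of the product is the product of the contents.
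\end{proof}

If $g$ lies in $\fa^m$ or in $\fa^mR[z]$, it follows that $m\nu_g(e)\leq\nu_\fa(e)$. Therefore
\begin{equation}\label{easy}
\fpt(g)\leq c/m.
\end{equation}

\section{Remarks on digits and rounding}

In this section, $r\geq1$ is an integer and $0<c\leq r$ is any real number.

\begin{Definition}
For $e\geq0$, set
\[ \alpha_e=\max\{0,\up{p^ec}-r\}\qquad\text{and}\qquad\beta_e=\down{(p^e-1)c}. \]
\end{Definition}

Note that $\alpha_0=\beta_0=0$, and that both $\alpha_e/p^e$ and $\beta_e/p^e$ tend to $c$.

\begin{Lemma}\label{Digits}
Let $e\geq1$.
\begin{enumerate}
\item $0\leq\alpha_e-p\alpha_{e-1}\leq r(p-1)$. If $\alpha_{e-1}>0$, then $\alpha_e-p\alpha_{e-1}\geq(r-1)(p-1)$.
\item If $c\leq r-1$, then $\alpha_1<(r-1)(p-1)$ and $0\leq\beta_e-p\beta_{e-1}\leq r(p-1)$.
\item If $p^kc>r-1$, then every integer $n\leq(p^e-p^k)c$ satisfies $n\leq\up{p^ec}-r\leq\alpha_e$.
\item If $t=\sum_{j\geq1}u_jp^{-j}$ with integers $0\leq u_j<p$, then $\down{(p^e-1)t}\leq\sum_{j\leq e}u_jp^{e-j}$. If the expansion does not terminate, the last sum equals $\up{p^et}-1$.
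\end{enumerate}
\end{Lemma}

\begin{proof}
If $\up{p^{e-1}c}\geq r$, then
\[ \alpha_e-p\alpha_{e-1}=r(p-1)-\left(p\up{p^{e-1}c}-\up{p^ec}\right), \]
and the term in parentheses lies in $[0,p-1]$. Otherwise $r\geq2$, $\alpha_{e-1}=0$ and $\up{p^ec}\leq p(r-1)$, so that $\alpha_e<(r-1)(p-1)$. This proves (1) and the first claim of (2).

For the second claim, put $\delta_e=p^ec-\beta_e\in[c,c+1)$. The integer $\beta_e-p\beta_{e-1}=p\delta_{e-1}-\delta_e$ is greater than $-1$ and less than $(p-1)c+p\leq r(p-1)+1$.

In (3), we have $n+r-1<p^ec$, and so $n+r\leq\up{p^ec}$. In (4), the difference between $p^et$ and the sum lies in $[0,1]$, and it is positive if the expansion does not terminate. Both claims follow, since $(p^e-1)t<p^et$ unless $t=0$.
\end{proof}

\section{The Key Lemma and its proof}

We do not control which monomials in $f_1,\dots,f_r$ split. The following lemma shows that we may nevertheless prescribe how many factors occur at each power of $p$.

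\begin{KeyLemma}\label{Key}
Let $c=\fpt(\fa)$ and $a_1,\dots,a_e\in\NN$. Suppose that $n_j:=\sum_{i\leq j}a_ip^{j-i}$ satisfies $n_j\leq\alpha_j$ for all $j\leq e$. Then $\fb=\prod_{j=1}^e(\fa^{a_j})^{[p^{e-j}]}$ splits at level $e$.
\end{KeyLemma}

\begin{proof}
Choose $E\geq e$ so large that $\nu_\fa(E)/p^{E-j}>\up{p^jc}-1$ for all $j\leq e$. Let $u\in\NN^r$ have $|u|=\nu_\fa(E)$, and put $u^{(j)}=\down{u/p^{E-j}}$. Then
\[ |u^{(j)}|>|u|/p^{E-j}-r>\up{p^jc}-1-r, \]
so $|u^{(j)}|\geq\alpha_j\geq n_j$.

Starting from $v^{(0)}=0$, choose integer vectors $v^{(j)}$ with
\[ pv^{(j-1)}\leq v^{(j)}\leq u^{(j)}\qquad\text{and}\qquad|v^{(j)}|=n_j. \]
This is possible because $pv^{(j-1)}\leq pu^{(j-1)}\leq u^{(j)}$ and $pn_{j-1}\leq n_j\leq|u^{(j)}|$. As $|v^{(j)}-pv^{(j-1)}|=a_j$, we get
\[ f^{v^{(e)}}=\prod_{j=1}^e\left(f^{v^{(j)}-pv^{(j-1)}}\right)^{p^{e-j}}\in\fb. \]
Since $p^{E-e}v^{(e)}\leq u$, it follows that $f^u\in\fb^{[p^{E-e}]}$. Thus $\fb^{[p^{E-e}]}$ contains $\fa^{\nu_\fa(E)}$, and so splits at level $E$. Now apply Lemma \ref{Basic}(2).
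\end{proof}

\subsection{Consequences of Key Lemma \ref{Key}}

We first recover two bounds of a familiar kind; compare \cite{MTW05,DNP18}.

\begin{Corollary}\label{Bounds}
We have $\alpha_e\leq\nu_\fa(e)\leq\beta_e$ for all $e\geq1$. If $c>r-1$, both inequalities are equalities.
\end{Corollary}

\begin{proof}
Apply Key Lemma \ref{Key} to $(0,\dots,0,\alpha_e)$, and use \eqref{upper}. The last claim is Lemma \ref{Digits}(3) with $k=0$.
\end{proof}

\begin{Corollary}\label{Literal}
Suppose that $\up{p^ec}-r\geq\beta_e$ for all $e\gg0$. Then $(R,\fa^c)$ is $F$-pure, and it is sharply $F$-pure if and only if $(p^e-1)c\in\NN$ for some $e\geq1$.
\end{Corollary}

\begin{proof}
Here $\nu_\fa(e)=\beta_e$ for $e\gg0$, which gives $F$-purity. If $(p^e-1)c\in\NN$, the same holds for all multiples of $e$, and a large multiple gives sharp $F$-purity. Conversely, sharp $F$-purity forces equality in \eqref{upper} for some $e$.
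\end{proof}

\begin{Corollary}\label{GenericPure}
For $1\leq i\leq n$, let $t_i=\sum_{j\geq1}u_{ij}p^{-j}$ with integers $0\leq u_{ij}<p$. If $\sum_i\sum_{j\leq e}u_{ij}p^{e-j}\leq\alpha_e$ for all $e$, then $(R[z],G_1^{t_1}\cdots G_n^{t_n})$ is $F$-pure.
\end{Corollary}

\begin{proof}
Fix $e$, and let $u_i=\sum_{j\leq e}u_{ij}p^{e-j}<p^e$. By Key Lemma \ref{Key} and Lemma \ref{Content}, the element $\prod G_i^{u_i}$ splits at level $e$. By Lemma \ref{Digits}(4), it is a multiple of $\prod G_i^{\down{(p^e-1)t_i}}$.
\end{proof}

\section{Remarks on Cartier maps}

This section contains the tools for replacing ideals by single elements. Let $A$ be an $F$-finite ring and $M$ a finitely generated $A$-module. A \emph{Cartier map} on $M$ is a $p^{-e}$-linear map $M\to M$ for some $e\geq1$. Cartier maps send submodules to submodules, and they extend to localizations, compatibly with taking images. For a set $\Pi$ of such maps and a submodule $N$, we write $\Pi N=\sum_{T\in\Pi}TN$.

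\begin{Definition}
A \emph{Cartier system} on $M$ consists of an additive group $\cC_1$ of $p^{-d}$-linear maps $M\to M$, for a fixed $d\geq1$, together with the additive groups $\cC_n$ generated by their $n$-fold composites. A submodule $N$ is \emph{$j$-stable} if $\cC_jN\subseteq N$.
\end{Definition}

We use two known finiteness theorems.
\begin{enumerate}
\item[(F1)] The descending chain $\cC_nM$ stabilizes \cite[Proposition 2.13]{Bli13}. In particular, for one Cartier map $T$, the chain $T^nM$ stabilizes. We denote its stable value by $\sigma(T)$.
\item[(F2)] If $T$ is a surjective Cartier map on $M$, there are only finitely many sets $\Supp(M/N)$ with $TN\subseteq N$ \cite[Proposition 4.9]{BB11}, \cite[Proposition 8.1.7]{BS13}.
\end{enumerate}

The first lemma is an analog of Levitzki's theorem. Its proof adapts the classical argument for nil rings with chain conditions \cite{HS64}.

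\begin{Lemma}\label{Levitzki}
Let $\Pi$ be a set of Cartier maps on $M\neq0$ that is closed under composition and satisfies $\Pi M=M$. Then some element of $\Pi$ is not nilpotent.
\end{Lemma}

\begin{proof}
After localizing at a minimal prime of $M$, we may assume that $M$ has finite length. Choose $W_1,W_2,\ldots\in\Pi$ successively, so that $W_nM$ has the least possible length subject to $W_1\cdots W_n\neq0$. A choice exists at each step because $\Pi M=M$.

Suppose that $W_1\cdots W_nW_i=0$ whenever $i\leq n$. Then $W_1\cdots W_n$ kills $W_1M+\dots+W_nM$ but not $W_{n+1}M$. These sums therefore increase strictly forever, which is impossible.

Hence $W_1\cdots W_nW_i\neq0$ for some $i\leq n$. Put $Y=W_i\cdots W_n$. Then $YW_i$ was a candidate at step $i$, and $YW_iM\subseteq W_iM$. By minimality, $Y$ maps the non-zero module $W_iM$ onto itself, so $Y$ is not nilpotent.
\end{proof}

The second part of the next proposition is similar in spirit to the main theorem of \cite{Aji26}. It recovers all of $M$, rather than its test module, from one map.

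\begin{Proposition}\label{OneMap}
Let $\cC$ be a Cartier system on $M$, and let $\Pi\subseteq\cC_1$ satisfy $\Pi M=M$. Call a non-empty composite of elements of $\Pi$ a \emph{word}.
\begin{enumerate}
\item For some $\ell$, there are words $W_1,\dots,W_s\in\cC_\ell$ with $M=\sum_i\cC_\ell\,\sigma(W_i)$.
\item For some $\ell$, there is a single $T\in\cC_\ell$ with $M=\cC_\ell\,\sigma(T)$.
\end{enumerate}
\end{Proposition}

\begin{proof}
For $T\in\cC_j$, we have $\cC_n\sigma(T)=\cC_nT\sigma(T)\subseteq\cC_{n+j}\sigma(T)$. So $\cC_n\sigma(T)$ is a fixed submodule $N(T)$ for all large multiples $n$ of $j$. This submodule is $j$-stable and contains $\sigma(T)$. Replacing $T$ by a power does not change $\sigma(T)$. It therefore suffices to show that $M$ is the sum of the $N(W)$ over all words $W$, and that $M=N(T)$ for some $T$.

The sum $N$ of all the $N(W)$ is a finite sum, so it is $\ell$-stable for some $\ell$. The words of length divisible by $\ell$ act on $M/N$. Each acts nilpotently, and their images generate $M/N$. By Lemma \ref{Levitzki}, $N=M$. This proves (1). We fix $\ell$ and the $W_i$ as in (1), and prove (2) in four steps.

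\emph{Step 1. There is a finite set $\Sigma$ of primes with the following property. If $N$ is $j$-stable for some $j$, and $P$ is a minimal prime of $M/N$, then $P\in\Sigma$ and $PM_P\subseteq N_P$.}

We may assume that $\ell$ divides $j$. Then $M=\sum_i\cC_j\sigma(W_i)$, so $\sigma(W_i)_P\not\subseteq N_P$ for some $i$. Consider
\[ N'=\{v\in\sigma(W_i): W_i^n(Av)\subseteq N\text{ for all }n\geq0\}. \]
This is a submodule of $\sigma(W_i)\cap N$ preserved by $W_i$. Since $W_i^{j/\ell}$ preserves $N$, only the conditions with $n<j/\ell$ matter. Hence, if $x$ kills $M/N$, a high power of $x$ kills $\sigma(W_i)/N'$. Thus
\[ P\in\Supp(\sigma(W_i)/N')\subseteq\Supp(M/N), \]
and $P$ is a minimal prime of $\sigma(W_i)/N'$. By (F2), there are finitely many possibilities for $P$.

If $x^{p^{djn}}M\subseteq N$, then $xM=\cC_{jn}(x^{p^{djn}}M)\subseteq N$. So the annihilator of $M/N$ is radical, and $PM_P\subseteq N_P$.

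\emph{Step 2. Reduction to finitely many simple modules.}

For $P\in\Sigma$, we have $PM_P=\cC_1(P^{[p^d]}M_P)\subseteq\cC_1(PM_P)$. The modules $\cC_n(PM_P)$ therefore increase with $n$. Let $V_P$ be the quotient of $M_P$ by their union. It is a finite-dimensional vector space over the residue field at $P$, and $\cC$ acts on it. For $N$ and $P$ as in Step 1, $N_P$ contains every $\cC_{jn}(PM_P)$, so $(M/N)_P$ is a quotient of $V_P$.

Regard each $V_P$ as an $A_P$-module with operators $\cC_j$. The sum of the lengths of these objects is bounded independently of $j$. Choose $j_0$ maximizing this sum, and fix composition series for $\cC_{j_0}$. By maximality, they remain composition series for $\cC_j$ whenever $j_0$ divides $j$. Let $L_1,\dots,L_v$ be the factors on which $\cC_{j_0}$ does not act as zero, and let $\mathcal H$ be the semigroup $\bigcup_{n\geq1}\cC_{nj_0}$.

\emph{Step 3. Some $T\in\mathcal H$ is not nilpotent on any $L_i$.}

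Let $Z_i$ be the set of elements of $\mathcal H$ that kill $L_i$. It is closed under composition with $\mathcal H$ on either side. If $Z_i\subseteq Z_{i'}$, an element that is not nilpotent on $L_{i'}$ is not nilpotent on $L_i$. After discarding some factors, we may thus assume that the $Z_i$ are pairwise incomparable.

For $i'\neq i$, the submodule $Z_{i'}L_i$ is non-zero and $j_0$-stable, so it equals $L_i$. Let $\Pi_i=\mathcal H\cap\bigcap_{i'\neq i}Z_{i'}$. This semigroup contains the product of the sets $Z_{i'}$ with $i'\neq i$, so $\Pi_iL_i=L_i$. By Lemma \ref{Levitzki}, some $T_i\in\Pi_i$ is not nilpotent on $L_i$. Passing to powers, we may assume that all the $T_i$ lie in one $\cC_j$, with $j_0$ dividing $j$. Then $T=\sum T_i$ acts on $L_i$ as $T_i$ does.

\emph{Step 4. For this $T$, we have $N(T)=M$.}

Otherwise, let $P$ be a minimal prime of $M/N(T)$. Let $L$ be a simple quotient of $(M/N(T))_P$, as an $A_P$-module with operators $\cC_j$. Then $L$ is a quotient of $V_P$, and $\cC_jL=L$. By the Jordan--H\"older theorem, $L$ is isomorphic to one of the factors $L_i$ of Step 2. But $T$ is nilpotent on $M/N(T)$, since $\sigma(T)\subseteq N(T)$. This contradicts Step 3.
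\end{proof}

\begin{Lemma}\label{OneElement}
Suppose that $R$ is $F$-finite. Let $N$ be an $R$-module, $\psi\colon N\to R$ a $p^{-e}$-linear map with $e\geq1$, and $\fb$ an ideal with $\psi(\fb N)=R$. Then $\psi(bN)=R$ for some $b\in\fb$. In particular, an ideal that splits at level $e$ contains an element that does.
\end{Lemma}

\begin{proof}
We use \cite[Theorem C]{DPY18}, which says the following. Let $X$ be a finitely generated $R$-module and $\mathcal E\subseteq\Hom_R(X,R)$ a submodule. Suppose that, for each prime $P$, there is a surjection $X_P\to R_P^n$ with $n>\dim R/P$ whose components lie in $\mathcal E_P$. Then $\mathcal E$ contains a surjection.

Shrinking $N$, we may assume that it is finitely generated. Take $X=F^e_*N$ and $\mathcal E=\{\psi(b\,\cdot):b\in\fb\}$. Let $P$ be a prime with residue field $\kappa$, and choose $\theta\in\mathcal E$ with $\theta(N)\not\subseteq P$. Let $x_1,\dots,x_n\in R$ map to a basis of $\kappa$ over $\kappa^{p^e}$. By \cite{Kun76}, $n\geq p^{e\dim R/P}>\dim R/P$.

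The maps $\theta(x_i\,\cdot)\in\mathcal E$ define a surjection $X_P\to R_P^n$. If not, Nakayama's lemma gives $y_i\in R_P$, not all in $PR_P$, such that
\[ \theta\Big(\big(\textstyle\sum_i y_i^{p^e}x_i\big)v\Big)=\sum_iy_i\theta(x_iv)\in PR_P\quad\text{for all }v\in N_P. \]
This contradicts the choice of $\theta$, because $\sum y_i^{p^e}x_i$ is a unit of $R_P$. The first assertion follows.

For the second, suppose that $\sum_{j=1}^s\theta_j(\fb)=R$. Apply the first assertion to $N=R^s$ and $\psi(v)=\sum\theta_j(v_j)$.
\end{proof}

\section{The main results}

\subsection{Ideals with extreme splitting behavior}

We first show that, outside the range $c>r-1$, each bound in Corollary \ref{Bounds} can be attained at all levels at once. As in \cite{Her16,HTW20}, we use polynomials with generic coefficients, whose powers are governed by addition without carrying.

\begin{Proposition}\label{Examples}
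Let $r\geq2$, and let $0<c\leq r-1$ be rational. Let $(n_e)$ be either $(\alpha_e)$ or $(\beta_e)$. Then there is an ideal $\fa$ with $r$ generators, in a polynomial ring over $\mathbb{F}_p$ localized at the origin, such that $\nu_\fa(e)=n_e$ for all $e\geq1$. In particular, $\fpt(\fa)=c$.
\end{Proposition}

\begin{proof}
\emph{The construction.} Put $\delta_e=p^ec-n_e$ and $a_e=n_e-pn_{e-1}=p\delta_{e-1}-\delta_e$. By Lemma \ref{Digits}, $0\leq a_e\leq r(p-1)$. For large $e$, the number $\delta_e$ depends only on the fractional part of $p^ec$. We may therefore fix $k,d\geq1$ with $n_k>0$ and $\delta_{e+d}=\delta_e$ for $e\geq k$.

Let $J$ be a disjoint union of sets $J_1,\dots,J_{k+d}$ with $\#J_i=a_i$. Extend the notation by $J_{e+d}=J_e$ for $e>k$, so that $\#J_e=a_e$ for all $e$. Color $J$ with $r$ colors, using each color at most $p-1$ times in each $J_i$.

A \emph{potential} is a sequence $(D_i)_{i\geq0}$ of integers such that
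\begin{equation}\label{potential}
D_0=1,\qquad 1\leq D_i\leq pD_{i-1}\ \ (i\geq1),\qquad D_{i+d}=D_i\ \ (i\geq k).
\end{equation}
A \emph{weight} for this potential is a vector $w\in\NN^J$ obtained as follows. For each $i\leq k+d$ with $J_i\neq\emptyset$, choose one $j\in J_i$ and set $w_j=pD_{i-1}-D_i$. Set all other entries to zero. There are finitely many weights in all. Take a variable $x_w$ for each weight and a variable $y_j$ for each $j\in J$, and define
\[ f_s=\sum_{j\text{ of color }s}y_j\prod_wx_w^{w_j}\qquad(1\leq s\leq r). \]

Call $u\in\NN^J$ \emph{$e$-admissible} if its entries are less than $p^e$, its entries of each color add without carrying in base $p$, and $w\cdot u<p^e$ for every weight $w$. An ideal of our local ring splits at level $e$ exactly when it is not contained in $\m^{[p^e]}$, where $\m$ is the maximal ideal. A multinomial coefficient is non-zero modulo $p$ exactly when its lower entries add without carrying, and the $y_j$ prevent cancellation between terms. Hence
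\[ \nu_\fa(e)=\max\{|u|:u\text{ is $e$-admissible}\}. \]

Let $\one_{J_i}$ be the indicator vector of $J_i$, and let $u^e=\sum_{i\leq e}p^{e-i}\one_{J_i}$. For a weight $w$ with potential $D$,
\begin{equation}\label{telescope}
w\cdot u^e\leq\sum_{i\leq e}p^{e-i}(pD_{i-1}-D_i)=p^e-D_e,
\end{equation}
with equality if $D_i=pD_{i-1}$ whenever $J_i=\emptyset$. By this and the choice of coloring, $u^e$ is $e$-admissible. So $\nu_\fa(e)\geq|u^e|=n_e$. It remains to prove the opposite inequality.

\emph{The case $n_e=\beta_e$.} The real solutions of \eqref{potential} form a polytope, and this polytope contains $(\delta_i/c)$. Its vertices are potentials. Indeed, given a solution, multiply all coordinates that are not powers of $p$ by $1\pm\varepsilon$. For small $\varepsilon$ this preserves \eqref{potential}, so a vertex has no such coordinates.

Write $(\delta_i/c)$ as the mean of a random potential, and choose the elements $j\in J_i$ uniformly at random. For $j\in J_i$, the mean of $w_j$ is $(p\delta_{i-1}-\delta_i)/(ca_i)=1/c$. Averaging the inequalities $w\cdot u\leq p^e-1$ gives $|u|\leq(p^e-1)c$ for every $e$-admissible $u$.

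\emph{The case $n_e=\alpha_e$.} Let $h\leq k$ be the least index with $\alpha_h>0$. By Lemma \ref{Digits}, $a_e\geq(r-1)(p-1)>a_1$ for $e>h$. In particular, $J_i$ is empty exactly when $i<h$. We use potentials with $D_i=p^i$ for $i<h$, so that \eqref{telescope} is an equality. For $i\geq h$, we make one of the following choices.
\begin{enumerate}
\item[(A)] $D_i=1$. The chosen element of $J_h$ has weight $p^h-1$, and that of each later $J_l$ has weight $p-1$.
\item[(B)] $D_i=p^h$. The chosen element of each $J_l$ with $l>h$ has weight at least $p^h$.
\item[(C$_l$)] For a fixed $l$ with $h<l\leq k+d$, let $D_i=2$ if $J_{i+1}=J_l$, and $D_i=1$ otherwise. The chosen element of $J_l$ has weight at least $2p-2\geq p$.
\end{enumerate}
For $e<h$, (A) and (B) show that only $0$ is $e$-admissible. For $e\geq h$, we prove by induction that every $e$-admissible $u\neq u^e$ has $|u|<n_e$. If $e=h$, then (A) and (B) give $u\leq\one_{J_h}=u^h$.

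Let $e>h$, and write $u=pu'+v$, where the entries of $v$ lie in $[0,p-1]$. Then $u'$ is $(e-1)$-admissible, and $|v|\leq r(p-1)$ because there is no carrying. If $u'\neq u^{e-1}$, then
\[ |u|\leq p(n_{e-1}-1)+r(p-1)<pn_{e-1}+(r-1)(p-1)\leq n_e. \]
If $u'=u^{e-1}$, then \eqref{telescope} gives $w\cdot v<pD_{e-1}$ for all the weights above. For $l>h$ with $J_l\neq J_e$, the potential (C$_l$) has $D_{e-1}=1$, so $v$ vanishes on $J_l$. By (A), the entries of $v$ are at most $1$, and $v$ cannot be non-zero on both $J_h$ and $J_e$. Also by (A), $v$ vanishes on $J_h$ if $h>1$. Hence either $v\leq\one_{J_e}$, or $h=1$ and $|v|\leq a_1<a_e$. In both cases $u=u^e$ or $|u|<n_e$.
\end{proof}

\begin{Proposition}\label{Range}
Let $r\geq1$, and let $c>0$ be rational. The conclusions of Corollary \ref{Literal} hold for every ideal with $r$ generators and threshold $c$, in every $F$-pure ring of characteristic $p$, if and only if $\up{p^ec}-r\geq\down{(p^e-1)c}$ for all $e\gg0$. If $p$ does not divide the denominator of $c$, this condition is equivalent to $c>r-1$. Whenever it fails, there is a counterexample in a localized polynomial ring over $\mathbb{F}_p$.
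\end{Proposition}

\begin{proof}
The condition is sufficient by Corollary \ref{Literal}, and it holds when $c>r-1$, as in Lemma \ref{Digits}(3). If it fails, then $c\leq r-1$ and $\alpha_e<\beta_e$ for infinitely many $e$. The ideal of Proposition \ref{Examples} with $\nu_\fa(e)=\alpha_e$ is then not $F$-pure at its threshold. Finally, when $(p^e-1)c\in\NN$, the inequality at level $e$ reads $\up{c}\geq r$.
\end{proof}

\begin{Remark}
Suppose that $c\leq r-1$ has denominator prime to $p$. Of the two ideals in Proposition \ref{Examples}, one is both $F$-pure and sharply $F$-pure at $c$. The other is neither, since $\alpha_e<(p^e-1)c$ for all $e\geq1$. In this range, then, neither property is determined by $p$, $r$ and $c$.
\end{Remark}

\subsection{Purity at the threshold}

\begin{thm}\label{Main}
Let $R$ be an $F$-pure ring, and let $\fa=(f_1,\dots,f_r)$ be a proper ideal with $c=\fpt(\fa)>0$.
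\begin{enumerate}
\item There are $t_1,\dots,t_r\in[0,1]$ with sum $c$, depending only on $p$, $r$ and $c$, such that $(R[z],G_1^{t_1}\cdots G_r^{t_r})$ is $F$-pure. If $R$ is local, there are also $s_1,\dots,s_r\in[0,1]$ with sum $c$ such that $(R,f_1^{s_1}\cdots f_r^{s_r})$ is $F$-pure.
\item Let $k\geq0$ and $n\geq1$ be integers with $p^kc>r-1$. If $c/n$ is the threshold of some element of some $F$-pure ring of characteristic $p$, then $\fpt(G_1\cdots G_m)=c/m$ for $m=np^k$. In particular, if $c=a/b$ is rational, this equality holds for all positive multiples $m$ of $ap^k$.
\item The pair $(R,\fa^c)$ is sharply $F$-pure if and only if there are $m,e\geq1$ with $\fpt(G_1\cdots G_m)=c/m$ and $(p^e-1)c/m\in\NN$.
\item If $c>r-1$, then $(R,\fa^c)$ is $F$-pure, and it is sharply $F$-pure if and only if $(p^e-1)c\in\NN$ for some $e\geq1$.
\end{enumerate}
\end{thm}

\begin{proof}
(1) By Lemma \ref{Digits}(1), we may write $\alpha_j-p\alpha_{j-1}=u_{1j}+\dots+u_{rj}$ with integers $0\leq u_{ij}<p$. Put $t_i=\sum_ju_{ij}p^{-j}$. Then $\sum t_i=\lim\alpha_e/p^e=c$, and Corollary \ref{GenericPure} applies.

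If $R$ is local, then for each $E$ some monomial $f^{u(E)}$ with $|u(E)|=\nu_\fa(E)$ splits at level $E$. The vectors $u(E)/p^E$ lie in $[0,1]^r$. Let $s$ be a limit point, so that $|s|=c$. Fix $e$, and put $v=\down{(p^e-1)s}$. For each $i$, either $v_i=0$ or $v_i/p^e<s_i$. Hence $p^{E-e}v\leq u(E)$ for some $E\geq e$, and $f^v$ splits at level $e$ by Lemma \ref{Basic}(2).

(2) Let $\lambda=c/n\leq1$. Corollary \ref{Bounds}, applied to an element with threshold $\lambda$, gives $\up{p^j\lambda}-1\leq(p^j-1)\lambda$ for all $j\geq1$. Put $t=c/m=\lambda/p^k$. The integer $m(\up{p^et}-1)$ is zero for $e\leq k$. For $e>k$, it is at most
\[ m(p^{e-k}-1)\lambda=(p^e-p^k)c. \]
By Lemma \ref{Digits}(3), it is at most $\alpha_e$ for all $e$. Apply Corollary \ref{GenericPure} to $m$ copies of the non-terminating expansion of $t$. This gives $\fpt(G_1\cdots G_m)\geq c/m$, and equality follows from \eqref{easy}. If $c=a/b$ and $n=an'$, then $c/n$ is the threshold of $x^{bn'}\in\mathbb{F}_p[x]$.

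(3) If $(R,\fa^c)$ is sharply $F$-pure, then \eqref{upper} gives $\nu_\fa(e)=(p^e-1)c$ for some $e\geq1$. Call this integer $m$. The content of $G=G_1\cdots G_m$ is $\fa^m$, so $G$ splits at level $e$. By \eqref{upper} for $G$ and by \eqref{easy}, $\fpt(G)=1/(p^e-1)=c/m$.

Conversely, suppose that $\fpt(G)=c/m$ and $(p^e-1)c/m\in\NN$. Corollary \ref{Bounds} for the principal ideal $(G)$ gives $\nu_G(e)=(p^e-1)c/m$. So $\nu_\fa(e)\geq m\nu_G(e)=(p^e-1)c$.

(4) Combine Lemma \ref{Digits}(3), for $k=0$, with Corollary \ref{Literal}.
\end{proof}

\subsection{Attaining the threshold with one hypersurface}

We pass to the anticanonical algebra, as in \cite{CEMS18}, so that one map accounts for all splittings.

\begin{Lemma}\label{Cover}
Suppose that $R$ is an $F$-finite normal domain with finitely generated anticanonical algebra. Then there are a finitely generated $R$-algebra $A$, a $p^{-1}$-linear map $\Phi\colon A\to A$, and an $R$-linear retraction $\pi\colon A\to R$ such that, for every ideal $\fb\subseteq R$ and every $e\geq1$,
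\[ \fb\text{ splits at level }e\iff\Phi^e(\fb A)=A\iff\pi\Phi^e(\fb A)=R. \]
Moreover, $c=\fpt(\fa)$ is rational.
\end{Lemma}

\begin{proof}
Fix a non-zero $p^{-1}$-linear map $\phi\colon R\to R$, and extend it to the fraction field $K$. At a height one prime $P$, the module $\Hom(F_*R_P,R_P)$ is generated over $F_*R_P$ by $\phi(\xi_P^{-1}\,\cdot)$ for some $\xi_P\in R_P$. The $\xi_P$ define a Weil divisor $D$, which is locally linearly equivalent to $(1-p)K_R$. So
\[ A=\bigoplus_{n\geq0}R(nD)y^n\subseteq K[y] \]
is locally a Veronese subring of the anticanonical algebra, and is finitely generated. Let $\pi$ be the projection to degree zero.

Set $\Phi(xy^{pn+1})=\phi(x)y^n$, and let $\Phi$ vanish in degrees not congruent to $1$ modulo $p$. This map is $p^{-1}$-linear. It preserves $A$, because $\phi(\xi_P^{-pn-1}R_P)\subseteq\xi_P^{-n}R_P$ for all $P$.

Put $N=1+p+\dots+p^{e-1}$. The $e$-th iterate $\phi^e(\xi_P^{-N}\,\cdot)$ of our generator generates $\Hom(F^e_*R_P,R_P)$ \cite[Lemma 3.9]{Sch09}. So every $p^{-e}$-linear map $R\to R$ has the form $b\mapsto\phi^e(xb)=\Phi^e(xy^Nb)$ with $x\in R(ND)$. Thus the first condition implies the second, which clearly implies the third. The third implies the first, since $b\mapsto\pi\Phi^e(vb)$ is $p^{-e}$-linear for each $v\in A$.

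Rationality is a standard consequence of \cite{ST14}, as follows. Since $R$ is $F$-pure, $\Phi$ is surjective, and so $I=\Phi(I^{[p]})$ for all ideals $I\subseteq A$. The proper ideals $\Phi^e(\fa^{\down{p^ec}+1}A)$ therefore increase with $e$, and lie in one maximal ideal $\mathfrak M$. Let $B$ be the quotient of $A_{\mathfrak M}$ by the splitting prime of $\Phi$, that is, the largest proper ideal preserved by $\Phi$. Then $B$ is normal, and $\Phi$ defines a strongly $F$-regular pair $(B,\Delta)$ with $K_B+\Delta$ $\QQ$-Cartier; see \cite[Section 2]{BST12} and \cite[Theorem 3.11]{Sch09}.

The largest $n$ with $\Phi^e(\fa^nB)=B$ lies between $\nu_\fa(e)$ and $p^ec$. Hence $\fa B\neq0$, and $c$ is the $F$-pure threshold of $\fa B$ on $(B,\Delta)$. It is thus the first jumping number of $\tau(B,\Delta,(\fa B)^t)$. By \cite[Theorem 6.3]{ST14}, such jumping numbers are rational whenever $B$ is $F$-finite and normal and $K_B+\Delta$ is $\QQ$-Cartier.
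\end{proof}

\begin{thm}\label{Single}
Let $R$, $\fa$ and $c$ be as in Theorem \ref{Main}. Assume that either
\begin{enumerate}
\item[(a)] $R$ is an $F$-finite normal domain and $\bigoplus_{n\geq0}R(-nK_R)$ is finitely generated, or
\item[(b)] $R$ is local with uncountable residue field, and $c\in\QQ$.
\end{enumerate}
Then there are $m\geq1$ and $g\in\fa^m$ such that $\fpt(g)=c/m$ and $(R,g^{c/m})$ is $F$-pure. The pair $(R,\fa^c)$ is sharply $F$-pure if and only if they can be chosen with $(p^e-1)\fpt(g)\in\NN$ for some $e\geq1$. If $R$ is local and satisfies \textup{(a)}, then $g$ can be taken to be a monomial of degree $m$ in $f_1,\dots,f_r$.
\end{thm}

\begin{proof}
For the first assertion, it suffices to find $g\in\fa^m$ with $\fpt(g)\geq c/m$. Equality then follows from \eqref{easy}, and $F$-purity from Corollary \ref{Bounds} for $(g)$.

\emph{Case \textup{(a)}.} Take $A$, $\Phi$ and $\pi$ from Lemma \ref{Cover}. Since $c$ is rational, there are $k,d\geq1$ such that $p^kc>r-1$ and $a=cp^k(p^d-1)$ is an integer. Put
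\[ \fc_n=\prod_{i=0}^{n-1}(\fa^a)^{[p^{di}]}\subseteq\fa^{cp^k(p^{dn}-1)}. \]
Let $a_j=a$ for $j=k+d,k+2d,\dots$, and let $a_j=0$ otherwise. The partial sums $n_j$ of Key Lemma \ref{Key} vanish for $j<k+d$. For $k+id\leq j<k+(i+1)d$, we have
\[ n_j=(p^j-p^{j-id})c\leq(p^j-p^k)c. \]
By Lemma \ref{Digits}(3) and Key Lemma \ref{Key}, $\fc_n$ splits at level $k+dn$ for every $n\geq1$.

The groups $\cC_n=\{\Phi^{dn}(h\,\cdot):h\in\fc_n\}$ form a Cartier system on $A$. Let $M$ be the stable value of $\cC_nA$, given by (F1). Then $\cC_1M=M$, and $\Phi^k(M)=A$ by Lemma \ref{Cover}. Proposition \ref{OneMap}(2) provides $\ell$ and $h\in\fc_\ell$ such that the map $T=\Phi^{d\ell}(h\,\cdot)$ on $M$ satisfies $\cC_\ell\sigma(T)=M$. With $\psi=\pi\Phi^{k+d\ell}$, this gives $\psi(\fc_\ell\,\sigma(T))=R$. By Lemma \ref{OneElement}, there is $b\in\fc_\ell$ with
\begin{equation}\label{unit}
\psi(b\,\sigma(T))=R.
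\end{equation}

Write $Q=p^{d\ell}$. For every $j\geq1$ we have $\sigma(T)\subseteq\Phi^{d\ell j}(h^{(Q^j-1)/(Q-1)}A)$. By \eqref{unit} and Lemma \ref{Cover}, the element $b^{Q^j}h^{(Q^j-1)/(Q-1)}$ splits at level $k+d\ell(j+1)$. Set
\[ g=b^{Q-1}h\qquad\text{and}\qquad m=cp^kQ(Q-1). \]
Then $g\in\fa^m$, and $g^{(Q^j-1)/(Q-1)}$ divides the element above. Therefore
\[ \fpt(g)\geq\lim_{j\to\infty}\frac{Q^j-1}{(Q-1)p^kQ^{j+1}}=\frac{c}{m}. \]

If $R$ is local, use instead Proposition \ref{OneMap}(1), with $\Pi=\{\Phi^d(f^u\,\cdot):|u|=a\}$. Each $W_i$ has the form $\Phi^{d\ell}(h_i\,\cdot)$, where $h_i$ is one of the monomial generators of $\fc_\ell$. The ring $R$ is the sum of the ideals $\psi(b\,\sigma(W_i))$, as $i$ varies and $b$ runs over these generators. One of these ideals is the unit ideal. So \eqref{unit} holds with $b$ and $h$ monomials, and $g$ is a monomial of degree $m$.

\emph{Case \textup{(b)}.} Lifting a transcendence basis of the residue field shows that $R$ contains an uncountable field $K$. By Theorem \ref{Main}(2), some $G=G_1\cdots G_m$ has threshold $c/m$. Since $R$ is local, the elements that do not split at level $e$ form an ideal $I_e$. By Lemma \ref{Content}, $G^{\nu_G(e)}$ has a coefficient outside $I_e$. Applying a suitable $K$-linear functional $R/I_e\to K$ to the coefficients gives a non-zero polynomial $H_e\in K[z]$.

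As $K$ is uncountable, there is a $K$-point at which no $H_e$ vanishes. Let $g\in\fa^m$ be the value of $G$ at this point. Then $g^{\nu_G(e)}\notin I_e$ for all $e$, so $\fpt(g)\geq c/m$.

\emph{Sharp $F$-purity.} If $(R,\fa^c)$ is sharply $F$-pure, then for some $e\geq1$ the number $m=(p^e-1)c$ is an integer and $\fa^m$ splits at level $e$. Some $g\in\fa^m$ then splits at level $e$. If $R$ is local we may take a monomial, and otherwise we use Lemma \ref{OneElement}. By \eqref{upper} and \eqref{easy}, $\fpt(g)=1/(p^e-1)=c/m$. Conversely, if $g\in\fa^m$ has threshold $c/m$ and $(p^e-1)c/m\in\NN$, then $\nu_\fa(e)\geq m\nu_g(e)=(p^e-1)c$ by Corollary \ref{Bounds}.
\end{proof}

\end{document}
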